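\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[2]{\left\{#1 \mathrel{}\middle|\mathrel{} #2\right\}}

\title{\bfseries Gaps, Matchings, and the Acyclic Category Model
for the Configuration Space of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

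\begin{abstract}
 Furuse, Mukouyama, and Tamaki proved that the configuration space of a
 finite graph contains the classifying space of a finite acyclic category
 as an equivariant strong deformation retract. We give a short proof of
 their theorem. Each gap between particles is measured against the longest
 gap on its edge, and the retraction truncates all gaps at one common
 level. The same coordinates identify the retract with the classifying
 space. The dimension of the model and Ghrist's bound on the homotopy
 dimension follow at once.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a space $X$ and an integer $k\ge 1$, the symmetric group $\Sigma_k$
acts on the configuration space
\[
 \Conf_k(X)=\set{(x_1,\ldots,x_k)\in X^k}{x_i\neq x_j\text{ for }i\neq j}
\]
by relabeling the \emph{particles} $x_i$. When $X$ is a graph, this space is
usually studied through a finite model of its homotopy type. The model of
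Abrams \cite{Abrams} needs a subdivision of $X$ which depends on $k$. The
cube complex of \'Swi\k{a}tkowski \cite{Swiatkowski} and its ordered version
by L\"utgehetmann \cite{Luetgehetmann} need none.

Furuse, Mukouyama, and Tamaki \cite{FMT} found a model of categorical
nature. They divide $\Conf_k(X)$ into cells according to the order of the
particles along the edges, and form the face category
$C(\pi^{\comp}_{k,X})$ of this decomposition. Their main theorem is the
following \cite[Theorems 1.4 and 1.5]{FMT}.

\begin{theorem}[Corollaries \ref{main_corollary} and \ref{dimension}]
 \label{main}
 Let $X$ be a finite $1$-dimensional cellular stratified space with $v(X)$
 vertices, and let $k\ge1$. Then $C(\pi^{\comp}_{k,X})$ is a finite acyclic
 category, and its classifying space embeds in $\Conf_k(X)$ as a
 $\Sigma_k$-equivariant strong deformation retract. The dimension of the
 classifying space is at most $\min\{k,v(X)\}$.
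\end{theorem}

Let us recall how retractions of this kind have been obtained.
\begin{itemize}
 \item The proof in \cite{FMT} rests on the theory of totally normal
       cellular stratified spaces. It treats products and subdivisions of
       such spaces (see \cite{Tamaki} for a correction), writes them as
       colimits, and builds an embedding and a homotopy by two inductions.
       The second induction uses an extension theorem for deformations of
       regular neighborhoods.
 \item The retractions onto the cube complexes are given by formulas, but
       the formulas are delicate. An, Drummond-Cole, and Knudsen report in a
       footnote in \cite[\S5]{ADK} that the map in \cite{Swiatkowski} is not
       quite a retraction and that the one in \cite{Luetgehetmann} is not
       continuous.
 \item The shortest direct argument we know, and the closest to ours, is
       that of Chettih and L\"utgehetmann \cite[\S2.1]{CL}. It gives each
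       half-edge a parameter, defined by cases according to whether its
       vertex is a leaf or is occupied and whether its edge is empty.
       Ratios of consecutive gaps are then compared around each vertex. For
       details of the cube structure of the image it refers to
       \cite{Luetgehetmann}.
\end{itemize}

Our proof uses a single parameter and a single formula. Give each gap $g$
the \emph{weight}
\[
 w_g=\frac{\text{length of }g}
          {\text{length of the longest gap on the same edge}}.
\]
Let $\rho\le1$ be the largest level such that all gaps of weight less than
$\rho$ can be closed together without leaving $\Conf_k(X)$. The deformation
is
\[
 w_g\longmapsto\min\left\{1,\frac{w_g}{1-t+t\rho}\right\}
 \qquad(0\le t\le1).
\]
It ends in the subspace $\rho=1$ and fixes that subspace. It keeps a gap of
weight $0$ at weight $0$, which is why it stays continuous when a particle
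reaches a vertex. Finally, when $\rho=1$, the sublevel sets of $w$ form a
chain in the face category, and the differences of the values of $w$ are
barycentric coordinates. This is the whole argument. It needs no induction
and no general theory of stratified spaces.

The model itself is due to the authors cited above. In particular, the idea
of spacing the particles evenly, except next to the vertices, comes from
\cite{Swiatkowski,Luetgehetmann,CL}. The deformation also has a classical
ancestor, described in Remark \ref{classical}. What we contribute is the
choice of coordinates and of one global level, which makes all the
verifications immediate.

As in \cite{FMT}, we recover the following theorem of Ghrist \cite{Ghrist}.

\begin{corollary}
 \label{Ghrist}
 Let $X$ be a finite connected graph, not homeomorphic to a circle, with $n$
 vertices of valency at least $3$. Then $\Conf_k(X)$ and
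 $\Conf_k(X)/\Sigma_k$ are homotopy equivalent to finite cell complexes of
 dimension at most $\min\{k,n\}$.
\end{corollary}

\subsection*{Organization}

\begin{itemize}
 \item \S\ref{cells} describes the cells of $\Conf_k(X)$ and their face
       category in terms of gaps.
 \item \S\ref{model} constructs the retraction and the embedding.
 \item \S\ref{application} computes the dimension and proves Corollary
       \ref{Ghrist}.
 \item Appendix \ref{general} is independent of the proof of Theorem
       \ref{main}. It gives a short proof of the retraction theorem for
       arbitrary totally normal spaces, the main tool of \cite{FMT}, except
       for a naturality clause which fails as stated.
\end{itemize}

\section{Cells in Configuration Spaces of Graphs}
\label{cells}

By a \emph{graph} we mean a finite $1$-dimensional cellular stratified space
$X$. Thus $X$ is glued from finitely many vertices and a finite nonempty set
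of edges, and an edge may lack one or both of its endpoints. Loops and
multiple edges are allowed. Supplying each missing endpoint as a new point
gives a finite cell complex $\overline{X}\supset X$. The new points are
called \emph{open ends}, and they do not count as vertices. Every edge is
parametrized by $[0,1]$.

\subsection{Types and Matchings}

\begin{definition}
 The \emph{type} $c$ of a configuration records the vertex or open edge
 containing each particle, and the order of the particles along each open
 edge. A particle in an open edge is \emph{free}, and a vertex carrying no
 particle is \emph{vacant}. An edge with $m\ge0$ free particles is cut into
 $m+1$ \emph{gaps}. The set of all gaps of $c$ is denoted by $G_c$.
\end{definition}

\begin{definition}
 A set $S\subset G_c$ is a \emph{matching} of $c$ if each gap in $S$ joins a
 free particle to a vacant vertex, and no two gaps in $S$ share a particle
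 or a vertex. Moving each of these particles across its gap onto its vertex
 gives a type $c/S$, with $G_{c/S}=G_c\setminus S$.
\end{definition}

\begin{lemma}
 \label{matchings}
 Let $S$ be a matching of $c$.
 \begin{enumerate}
  \item Every subset of $S$ is a matching, and $S$ does not contain all the
        gaps of any edge.
  \item A set $T\subset G_c\setminus S$ is a matching of $c/S$ if and only
        if $S\cup T$ is a matching of $c$. In this case
        $(c/S)/T=c/(S\cup T)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Subsets of matchings are clearly matchings. An edge has either a gap with
 no free particle at its ends, or two gaps sharing a particle. This gives
 (1). The free particles and vacant vertices of $c/S$ are those of $c$ not
 used by $S$, which gives (2).
\end{proof}

\begin{definition}
 The objects of the category $C$ are the types. A morphism $c'\to c$ is a
 matching $S$ of $c$ with $c/S=c'$. Composition is union.
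\end{definition}

This category is finite. It is acyclic, because a nonidentity morphism
increases the number of free particles.

\subsection{Gap Coordinates}

\begin{definition}
 A \emph{weight} on $c$ is a function $w:G_c\to[0,1]$ whose maximum on the
 gaps of each edge is $1$. The weights form a compact space $W_c$. Define a
 continuous map $\varphi_c:W_c\to\overline{X}^k$ as follows. Particles on
 vertices stay there. On an edge whose gaps have weights $w_0,\ldots,w_m$,
 in this order, the $j$-th free particle is placed at
 \begin{equation}
  \label{position}
  y_j=\frac{w_0+\cdots+w_{j-1}}{w_0+\cdots+w_m}.
 \end{equation}
 We put $D_c=\varphi_c^{-1}(\Conf_k(X))$, and we write $\{w<\tau\}$ for the
 set of gaps of weight less than $\tau$.
\end{definition}

\begin{center}
 \begin{tikzpicture}
  \draw (0,0) -- (8,0);
  \foreach \x in {0,8} \draw [fill=white] (\x-0.08,-0.08) rectangle (\x+0.08,0.08);
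  \foreach \x in {1,5,7} \draw [fill] (\x,0) circle (2pt);
  \draw (0.5,0.35) node {$\frac14$};
  \draw (3,0.35) node {$1$};
  \draw (6,0.35) node {$\frac12$};
  \draw (7.5,0.35) node {$\frac14$};
  \draw (1,-0.35) node {$y_1$};
  \draw (5,-0.35) node {$y_2$};
  \draw (7,-0.35) node {$y_3$};
 \end{tikzpicture}
\end{center}

\begin{lemma}
 \label{coordinates}
 These maps have the following properties.
 \begin{enumerate}
  \item $\varphi_c$ maps the positive weights bijectively onto the
        configurations of type $c$.
  \item A weight lies in $D_c$ if and only if its zero set is a matching. If
        $w\in D_c$ vanishes on $S$, then its restriction $w'$ to
        $G_c\setminus S$ lies in $D_{c/S}$, and
        $\varphi_c(w)=\varphi_{c/S}(w')$.
  \item The map $\coprod_c D_c\times[0,1]\to\Conf_k(X)\times[0,1]$ induced
        by the $\varphi_c$ is a quotient map.
 \end{enumerate}
\end{lemma}

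\begin{proof}
 (1) The inverse divides the length of each gap by that of the longest gap
 on its edge.

 (2) Let $Z$ be the zero set of $w$. If $Z$ is a matching, then
 $\varphi_c(w)$ is a configuration of type $c/Z$. Conversely, let
 $w\in D_c$. The set $Z$ never contains all the gaps of an edge, so each gap
 in $Z$ has a free particle at one end. Its other end is neither a particle
 nor an open end, so it is a vacant vertex. Two gaps in $Z$ with a common
 particle would therefore fill an edge, and two with different particles and
 a common vertex would cause a collision. Hence $Z$ is a matching. The last
 assertion holds because zero terms can be dropped from \eqref{position}.

 (3) The map $\coprod_c W_c\times[0,1]\to\overline{X}^k\times[0,1]$ goes from
 a compact space to a Hausdorff space, so it is closed. Its restriction over
 $\Conf_k(X)\times[0,1]$ is then closed, and it is surjective by (1).
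\end{proof}

\subsection{The Face Category}

We check that $C$ is the category of \cite{FMT}. The cells of their
stratification $\pi^{\comp}_{k,X}$ are the sets of configurations of a fixed
type. The domain of a cell is the part lying over $\Conf_k(X)$ of a product
of simplices $\{0\le y_1\le\cdots\le y_m\le1\}$, one for each edge. Formula
\eqref{position} identifies this product with $W_c$, so the characteristic
map is $\varphi_c:D_c\to\Conf_k(X)$. By definition, a morphism $c'\to c$ in
the face category is a continuous map $b:D_{c'}\to D_c$ with
$\varphi_c\circ b=\varphi_{c'}$.

\begin{proposition}
 \label{face_category}
 There is a $\Sigma_k$-equivariant isomorphism
 $C\cong C(\pi^{\comp}_{k,X})$.
\end{proposition}

\begin{proof}
 Send a matching $S$ to the map $b_S:D_{c/S}\to D_c$ which extends weights by
 zero. This is an equivariant faithful functor, bijective on objects. Let
 $b:D_{c'}\to D_c$ be any morphism. For a positive weight $u$ on $c'$, Lemma
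 \ref{coordinates} shows that $b(u)=b_S(u)$ for exactly one $S:c'\to c$,
 namely the zero set of $b(u)$. The positive weights form a product of open
 simplices, and we have partitioned this connected space into finitely many
 closed sets $\{b=b_S\}$. Thus one $S$ serves for all positive weights. They
 are dense in $D_{c'}$, so $b=b_S$.
\end{proof}

\section{The Acyclic Category Model}
\label{model}

We first retract $\Conf_k(X)$ onto a subspace $M$, and then identify $M$
with the classifying space $BC$.

\subsection{Truncating the Gaps}

\begin{definition}
 For $w\in D_c$, put
 \[
  \rho(w)=\min_{N}\,\max_{g\in N}w_g,
 \]
 where $N$ runs over the subsets of $G_c$ which are not matchings.
\end{definition}

Such subsets exist by Lemma \ref{matchings}(1), and none of them lies in the
zero set of $w$. So $\rho$ is a continuous function $D_c\to(0,1]$. Since
subsets of matchings are matchings, for $0<\tau\le1$ we have
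\begin{equation}
 \label{threshold}
 \{w<\tau\}\text{ is a matching}\quad\Longleftrightarrow\quad\tau\le\rho(w).
\end{equation}
If $w$ vanishes on $S$ and has restriction $w'\in D_{c/S}$, then
$\{w<\tau\}=S\cup\{w'<\tau\}$. Lemma \ref{matchings}(2) and
\eqref{threshold} give $\rho(w)=\rho(w')$. By Lemma \ref{coordinates},
$\rho(w)$ therefore depends only on the configuration $\varphi_c(w)$. Let
$M\subset\Conf_k(X)$ be the subspace on which $\rho=1$.

\begin{proposition}
 \label{retraction}
 $M$ is a strong deformation retract of $\Conf_k(X)$.
\end{proposition}

\begin{proof}
 For $w\in D_c$ and $t\in[0,1]$, define
 \[
  h_t(w)_g=\min\left\{1,\frac{w_g}{1-t+t\rho(w)}\right\}.
 \]
 The denominator lies in $(0,1]$. So gaps of weight $1$ keep weight $1$, the
 zero set does not change, and $h$ is a homotopy from $D_c$ to itself.

 Define $H_t(\varphi_c(w))=\varphi_c(h_t(w))$ for positive weights $w$, using
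 Lemma \ref{coordinates}(1). Since $\rho(w)=\rho(w')$, the map $h_t$ commutes
 with dropping the gaps of weight zero. By Lemma \ref{coordinates}(2), the
 defining formula thus holds for all $w\in D_c$. By Lemma
 \ref{coordinates}(3), $H$ is continuous.

 Clearly $H_0$ is the identity, and $H_t$ fixes $M$ pointwise. The set
 $\{h_1(w)<1\}=\{w<\rho(w)\}$ is a matching by \eqref{threshold}, so $H_1$
 takes its values in $M$.
\end{proof}

\subsection{Embedding the Classifying Space}

The classifying space of an acyclic category is glued from one $n$-simplex
for each chain $c_0\to\cdots\to c_n$ of nonidentity morphisms. The $i$-th
face is the simplex of the chain with $c_i$ omitted, and each point lies in
the interior of exactly one simplex. By Lemma \ref{matchings}(2), such a
chain in $C$ amounts to the type $c=c_n$ together with matchings
\begin{equation}
 \label{chain}
 S_0\supsetneq S_1\supsetneq\cdots\supsetneq S_n=\emptyset
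\end{equation}
of $c$, where $S_i$ is the composite $c_i\to c$.

\begin{proposition}
 \label{embedding}
 There is a homeomorphism $\iota:BC\to M$.
\end{proposition}

\begin{proof}
 Send the point $(t_0,\ldots,t_n)$ of the simplex \eqref{chain} to
 $\varphi_c(w)$, where
 \[
  w_g=\sum_{i\,:\,g\notin S_i}t_i.
 \]
 We have $\{w<1\}\subset S_0$, so $w$ is a weight, $w\in D_c$, and
 $\rho(w)=1$. Setting $t_i=0$ for some $i<n$ has the effect of omitting
 $S_i$. If $t_n=0$, then $w$ vanishes on $S_{n-1}$, and its restriction is
 the weight given by the matchings $S_i\setminus S_{n-1}$ of $c/S_{n-1}$.
 By Lemma \ref{coordinates}(2), our maps agree on all faces and define a
 continuous map $\iota:BC\to M$.

 If all $t_i$ are positive, then $w$ is positive and its distinct values are
 the numbers $a_i=t_i+\cdots+t_n$. Hence
 \begin{equation}
  \label{levels}
  S_i=\{w<a_i\},\qquad t_i=a_i-a_{i+1}\qquad(a_{n+1}=0).
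 \end{equation}
 Conversely, a point of $M$ is $\varphi_c(w)$ for a unique $c$ and a unique
 positive weight $w$, and $\{w<1\}$ is a matching. If
 $1=a_0>\cdots>a_n$ are the values of $w$, then \eqref{levels} defines a
 chain and an interior point of its simplex which give back $w$. Thus
 $\iota$ is bijective. It is a homeomorphism because $BC$ is compact and $M$
 is Hausdorff.
\end{proof}

\begin{corollary}
 \label{main_corollary}
 The map $\iota$ embeds $BC(\pi^{\comp}_{k,X})$ in $\Conf_k(X)$ as a
 $\Sigma_k$-equivariant strong deformation retract.
\end{corollary}

\begin{proof}
 Combine Propositions \ref{face_category}, \ref{retraction}, and
 \ref{embedding}. Relabeling the particles preserves gaps, matchings, and
 weights, so it commutes with $\iota$ and $H_t$.
\end{proof}

\begin{example}
 Let $X=S^1$ have one vertex, and let $k=2$. A type with two free particles
 has gaps $g_0,g_1,g_2$, and its nonempty matchings are $\{g_0\}$ and
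 $\{g_2\}$. Hence $\rho=\min\{w_1,\max\{w_0,w_2\}\}$. The condition $\rho=1$
 describes two segments, $(s,1,1)$ and $(1,1,s)$ for $0\le s\le1$. The two
 orders of the particles give four segments, which close up to a circle.
\end{example}

\begin{remark}
 \label{classical}
 For an arbitrary positive weight, some of the sets $S_i$ in \eqref{levels}
 may fail to be matchings. The map $h_1$ discards the corresponding $t_i$
 and rescales the others. It is thus a form of the classical retraction of
 the complement of a full subcomplex \cite[Lemma 70.1]{Munkres}, which Kallel
 and Saihi \cite{KS} apply to subdivided products of simplicial complexes.
 On one cell it is also akin to the retraction onto a cubical cone in
 \cite[\S4.7]{BP}. Gap coordinates let us write it down without
 triangulating $\overline{X}^k$.
\end{remark}

\section{An Application to the Homotopy Dimension}
\label{application}

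The following corollary completes the proof of Theorem \ref{main}.

\begin{corollary}
 \label{dimension}
 We have $\dim BC\le\min\{k,v(X)\}$, with equality if $X$ has no isolated
 vertex.
\end{corollary}

\begin{proof}
 By \eqref{chain}, $\dim BC$ is the largest size of a matching. The gaps of
 a matching use distinct particles and distinct vertices, which gives the
 bound. For equality, put one free particle close to each of
 $\min\{k,v(X)\}$ vertices, and put any other particles near the middle of
 an edge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ghrist}]
 Let $X^{\circ}$ be $X$ without its vertices of valency $1$. Pushing these
 vertices into their edges gives a homotopy of injective maps $f_t:X\to X$
 with $f_0=1_X$, $f_t(X^{\circ})\subset X^{\circ}$, and
 $f_1(X)\subset X^{\circ}$. Applying $f_t$ to all particles shows that
 $\Conf_k(X^{\circ})\hookrightarrow\Conf_k(X)$ is an equivariant homotopy
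 equivalence. Since $X^{\circ}$ is connected and is not a circle, its
 vertices of valency $2$ can be erased one at a time by merging edges. This
 leaves $n$ vertices, and we apply Theorem \ref{main}. The group $\Sigma_k$
 permutes the types freely, and hence also the simplices of $BC$. So
 $BC/\Sigma_k$ is a cell complex of the same dimension.
\end{proof}

\appendix

\section{Totally Normal Spaces and Convexity}
\label{general}

The general retraction theorem \cite[Theorem 2.50]{FMT} was not needed
above. It too has a short proof, because every set between the open and the
closed unit ball is convex.

We recall the setting from \cite{FMT,Tamaki}. A \emph{CW totally normal
cellular stratified space} is a Hausdorff space $X$ partitioned into cells
$e_\lambda$, with the weak topology defined by their closures. Each $n$-cell
has a domain $\Int D^n\subset D_\lambda\subset D^n$ and a quotient map
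$\varphi_\lambda:D_\lambda\to\overline{e_\lambda}$ which takes
$\Int D_\lambda=\Int D^n$ homeomorphically onto $e_\lambda$. A morphism
$\mu\to\lambda$ of the face category $C(X)$ is a continuous map
$b:D_\mu\to D_\lambda$ with $\varphi_\lambda\circ b=\varphi_\mu$. The
boundary $\partial D_\lambda=D_\lambda\cap S^{n-1}$ is required to be a union
of cells of a regular cell decomposition of $S^{n-1}$. Each such cell $e$
must be $b(\Int D_\mu)$ for a morphism $b$ which maps $D_\mu$
homeomorphically onto the closure of $e$ in $D_\lambda$.

\begin{theorem}
 \label{general_theorem}
 For such a space $X$, the classifying space $BC(X)$ embeds in $X$ as a
 strong deformation retract. If $X$ is a CW complex, that is, if every
 $D_\lambda$ is a closed ball, the embedding is a homeomorphism.
\end{theorem}

We use two classical extension theorems. Let $A$ be a closed subset of a
metrizable space $Y$. Then every continuous map $A\to K$ extends to a
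continuous map $Y\to K$ when $K$ is a convex subset of $\R^n$
\cite{Dugundji}, and when $K$ is a finite contractible cell complex
\cite{Hu}. The embedding below is the one of \cite{FMT}; the new step is the
deformation.

\begin{proof}
 The identity and the finitely many morphisms $b$ just described partition
 $D_\lambda$ into the sets $b(\Int D_\mu)$. Any morphism $\mu\to\lambda$
 agrees with exactly one of these at each point of $\Int D_\mu$. By
 connectedness and density, as in Proposition \ref{face_category}, it is one
 of them. So nonidentity morphisms raise the dimension, and
 \begin{equation}
  \label{unique}
  \text{each point of $D_\lambda$ is $b(z)$ for a unique $b:\mu\to\lambda$
  and a unique $z\in\Int D_\mu$.}
 \end{equation}

 \emph{The embedding.} For a chain $\sigma$ of $n$ nonidentity morphisms
 ending at $\lambda$, define $z_\sigma:\Delta^n\to D_\lambda$ as follows. If
 $n=0$, its value is $0$. If $\sigma$ is a chain $\tau$ followed by $b$, put
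 \[
  z_\sigma((1-t)s,t)=(1-t)\,b(z_\tau(s))
  \qquad(s\in\Delta^{n-1},\ 0\le t\le1).
 \]
 The last face of $z_\sigma$ is $b\circ z_\tau$. By induction, its $i$-th
 face for $i<n$ is $z_{d_i\sigma}$. So the maps
 $\varphi_\lambda\circ z_\sigma$ define a continuous map $\iota:BC(X)\to X$.

 An interior point of $\Delta^n$ goes to $\Int D_\lambda$, and to $0$ only if
 $n=0$. For $n>0$ the norm of its image determines $t$, and by
 \eqref{unique} the direction determines $b$ and $z_\tau(s)$. By induction,
 $\iota$ is injective. For $F\subset BC(X)$, \eqref{unique} also gives
 \[
  \varphi_\lambda^{-1}(\iota(F))=\bigcup_\sigma z_\sigma(F_\sigma),
 \]
 where $\sigma$ runs over the finitely many chains ending at $\lambda$, and
 $F_\sigma$ is the preimage of $F$ in the simplex of $\sigma$. This set is
 compact when $F$ is closed. Hence $\iota$ is a closed embedding.

 Put $K_\lambda=\varphi_\lambda^{-1}(\iota(BC(X)))$. It is a finite cell
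 complex, whose cells are the images of the open simplices under the maps
 $b\circ z_\tau$. It is star-shaped about $0$, and so contractible. If all
 domains are closed balls, induction gives
 $\partial D_\lambda\subset K_\lambda$, so $K_\lambda=D_\lambda$ and $\iota$
 is onto.

 \emph{The deformation.} By induction on dimension, we construct strong
 deformation retractions $H^\lambda$ of $D_\lambda$ onto $K_\lambda$ which
 commute with all morphisms. By \eqref{unique}, those already constructed
 glue along the finite closed cover $\{b(D_\mu)\}$ of $\partial D_\lambda$.
 The result is a strong deformation retraction of $\partial D_\lambda$ onto
 $\partial D_\lambda\cap K_\lambda$. Extend it by the identity of $K_\lambda$
 to a homotopy $h$ of the closed subset
 $A=\partial D_\lambda\cup K_\lambda$ of $D_\lambda$. As $K_\lambda$ is a
 finite contractible complex, $h_1:A\to K_\lambda$ extends to
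 $r:D_\lambda\to K_\lambda$. The identity, $r$, and $h$ define a map
 \[
  (D_\lambda\times\{0,1\})\cup(A\times[0,1])\longrightarrow D_\lambda.
 \]
 As $D_\lambda$ is convex, it extends to
 $H^\lambda:D_\lambda\times[0,1]\to D_\lambda$. Finally, by \eqref{unique}
 the $H^\lambda$ descend along the quotient map
 $\coprod_\lambda D_\lambda\times[0,1]\to X\times[0,1]$.
\end{proof}

\begin{remark}
 Theorem 2.50 of \cite{FMT} also asserts that the homotopies are natural for
 all morphisms of cellular stratified spaces. We do not claim this, and it
 cannot hold in that generality. For the inclusion $(-1,1)\subset[-1,1]$,
 the homotopy of the larger space is stationary, while that of the smaller
 one is a contraction to a point. The consequence of naturality needed for
 Theorem \ref{main} is $\Sigma_k$-equivariance, which was proved directly in
 Corollary \ref{main_corollary}.
\end{remark}

\end{document}
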